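\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cayley Graphs of Direct Products]{Spectral Gap and Diameter Bounds for Cayley Graphs of Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

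\begin{abstract}
Let $K$ be a direct product of $m$ finite groups, each of order at most $n$. We show that the spectral gap of any probability measure on $K$ is comparable to the least mass that it puts outside a proper subgroup, and that every connected Cayley graph of $K$ has diameter $O(m)$. The implied constants depend only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nontrivial finite group and $\mu$ a probability measure on $K$. The \emph{energy} of a vector $v$ in a unitary representation of $K$ is
$$\cE_\mu(v)=\frac12\sum_{g\in K}\mu(g)\|gv-v\|^2 .$$
The \emph{spectral gap} $\gap(\mu)$ is the least energy of a unit vector in a nontrivial irreducible representation. If $\mu=\mu_S$ is uniform on a symmetric set $S$, then $1-\gap(\mu_S)$ is the second largest eigenvalue of the simple random walk on $\Cay(K,S)$. A family of Cayley graphs, of bounded degree or not, is an \emph{expander family} if these gaps are bounded away from zero.

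The simplest obstruction to expansion is concentration on a subgroup. Put
$$\esc(\mu)=\min_{M\lneq K}\bigl(1-\mu(M)\bigr).$$
The indicator of the trivial coset in $\ell^2(K/M)$ has energy $1-\mu(M)$, and its squared distance from the constants is at least $1/2$. Hence
\begin{equation}\label{upper}
\gap(\mu)\le 2\esc(\mu).
\end{equation}
For $K=\F_2^m$ equality holds. This is the classical dictionary between expanding subsets of $\F_2^m$ and linear codes of positive relative distance; see \cite{AR}.

For products of nonabelian groups much less is known. Lindenstrauss and Varj\'u \cite{LV} asked whether the gap of a generating set of $\SL_2(\F_p)\times\SL_2(\F_p)$ is controlled by the gaps of its projections. Salehi Golsefidy and Srinivas \cite{GS1,GS2} proved that it is. The two results closest to ours are the following.

\begin{theorem}[Sabatini \cite{Sa}, building on \cite{GS2}]\label{known1}
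Suppose that every nontrivial irreducible representation of $K=\la S\ra$ has dimension at least $|K|^\epsilon$. Then $\gap(\mu_S)$ is bounded below in terms of $\epsilon$, $|S|$ and the least gap of $S$ in a simple quotient of $K$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LS}}]\label{known2}
Suppose that $T^m$ can be generated by $d\ge2$ elements. Then it has a symmetric generating multiset of size at most $Cd$ and gap at least
\begin{enumerate}
\item $C^{-1}d^{-\log_23}$, with $C$ absolute, if $T$ is a nonabelian finite simple group other than an alternating or Suzuki group (Lubotzky--Shomroni);
\item $C^{-1}$, with $C=C(T)$, if $T=\SL_r(\F_p)$, $r\ge3$, $p\ge5$ (Salehi Golsefidy--Li).
\end{enumerate}
\end{theorem}

Theorem \ref{known1} treats all generating sets, but allows at most $1/\epsilon$ direct factors. Theorem \ref{known2} allows any number of factors, but only provides particular generating sets. When the factors have bounded order, the gap on each one is easy to estimate, and the whole difficulty lies in their number. In this regime the problem of Lindenstrauss and Varj\'u takes the following form.

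\begin{question}\label{question}
In a direct product of arbitrarily many groups of bounded order, is \eqref{upper} the only obstruction to expansion?
\end{question}

There is a parallel problem for diameters. Karimi \cite{Ka} conjectured that, for a finite group $G$ with minimal number of generators $d(G)$, the diameter of $G^m$ with respect to any generating set is at most $(|G|-d(G))m$. For general $G$ the bounds known to us are only polynomial in $m$ \cite{EMST}, and for nonabelian simple $G$ they are cubic \cite{BS,Do}.

Our main result answers Question \ref{question} affirmatively and establishes the linear growth predicted by Karimi.

\begin{theorem}\label{main}
For every $n$ there are $c(n),C(n)>0$ with the following property. Let $K=G_1\times\cdots\times G_m$, where $m$ is arbitrary and $1<|G_i|\le n$ for all $i$.
\begin{enumerate}
\item For every probability measure $\mu$ on $K$,
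$$c(n)\esc(\mu)\le\gap(\mu)\le2\esc(\mu).$$
\item For every symmetric generating set $S$ of $K$,
$$\Diam\Cay(K,S)\le C(n)\,m\le C(n)\log_2|K|.$$
\end{enumerate}
\end{theorem}

The union of the factors gives diameter $m$, so the order of growth in (2) is optimal. As $K$ has bounded exponent, (2) also holds for words without inverses in an arbitrary generating set.

Ribet's lemma \cite{Ri} says that a subgroup of a product of finite perfect groups that surjects onto every pair of factors is the whole product. So for perfect factors $\esc(\mu)$, and with it the order of magnitude of $\gap(\mu)$, can be read off from pairs of coordinates.

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item Fix a nonabelian finite simple group $T$. A family of graphs $\Cay(T^m,S)$ is an expander family if and only if there is $\delta>0$ such that each member satisfies
$$\mu_S\{x:x_i\notin M\}\ge\delta,\qquad \mu_S\{x:x_j\ne\alpha(x_i)\}\ge\delta$$
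for all $i$, all $j\neq i$, all $M\lneq T$ and all $\alpha\in\Aut(T)$.
\item For $K$ as in Theorem \ref{main}, the uniform measure on any generating $d$-tuple has gap at least $c(n)/d$. The gap is at most $2/d$ if no entry is redundant.
\item Fix a finite perfect group $G$. Let $m\ge2$ and $0<\epsilon<1$, and let $\mu_1,\dots,\mu_t$ be pairwise uniform probability measures on $G^m$, with $t\ge C(G)(m+\log(1/\epsilon))$. Then every value of $|G|^m\mu_1*\cdots*\mu_t$ is within $\epsilon$ of $1$.
\end{enumerate}
\end{cor}

Part (1) follows from the lemmas of Ribet and Goursat, and (2) is immediate. For (3), write $\check\mu(g)=\mu(g^{-1})$. The measure $\check\mu_i*\mu_i$ is pairwise uniform, so $\esc(\check\mu_i*\mu_i)\ge1/2$. Hence $\mu_i$ acts on functions of mean zero with norm at most $(1-c(|G|)/2)^{1/2}$, and (3) follows.

Statements like (3) originate in work of Gowers and Viola \cite{GV} on $G=\SL_2(\F_q)$, with $t$ exponential in $m$. Derksen, Lee and Viola \cite{DLV} obtained a polynomial bound for $3$-wise uniform measures. Those bounds are uniform in $q$, while ours is linear in $m$ but depends on $G$.

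The starting point of the proof is the method of Pham and Zhang \cite{PZ} for congruence quotients of $\SL_d\times\SL_d$ and of the special affine group. They observe that conjugating an element of one factor, or a translation, involves only one projection of the conjugator. Control of that projection and bounded generation by conjugates then yield a whole normal subgroup. We use this mechanism in both settings, abelian and nonabelian. Applied one factor at a time it would lose a constant at each step, and the main new ingredient, Proposition \ref{key}, removes this loss. Lubotzky and Shomroni \cite[\S3]{LS} bound by a constant the cosine of the angle between the vectors fixed by the rows, and by the columns, of an array of copies of $T$. By conjugating many columns at once, we show that this cosine is very small unless the representation is supported on a few rows and columns. Those rows and columns are then avoided by random sampling.

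We do not obtain Karimi's precise constant, and our constants depend badly on $n$. In particular, Corollary \ref{cor}(2) gives the exact dependence on $d$ in \cite[Question 1.5]{LS}, but not the uniformity in $T$ asked for there. Cyclic groups show that some dependence on $n$ is necessary.

Part (1) of Theorem \ref{main} does not extend to subgroups of $K$, by an example in the spirit of \cite{ALW}. The lamplighter group $\F_3\wr\F_2^k$ embeds in $\mathrm{Sym}(3)^{2^k}$. Put mass $1/2$ on a single lamp and spread the rest uniformly over $\F_2^k$. Then $\esc(\mu)\ge1/4$. But the constant unit vector in $\ell^2(\F_2^k)$, on which the lamps act by cube roots of unity, has energy at most $2^{-k}$.

\section{Proof of the main theorem}

\subsection{Notations}

Representations are unitary and finite dimensional. If $\bar v$ is the projection of $v$ to the invariant vectors, then decomposing into irreducibles gives
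\begin{equation}\label{poincare}
\cE_\mu(v)\ge\gap(\mu)\,\|v-\bar v\|^2 .
\end{equation}
We say that $g$ \emph{moves} $v$ by $\|gv-v\|$. This quantity is subadditive in $g$. Since $\bar v$ is the average of the vectors $gv$, some $g$ moves $v$ by at least $\|v-\bar v\|$.

Throughout, $T$ is a nonabelian finite simple group. For a finite set $I$ we view $T^I$ as the group of functions $I\to T$, with projections $\pr_i$. For $A\subset I$ and $t\in T$, let $t_A$ be the function equal to $t$ on $A$ and to $1$ elsewhere. Put $T_A=\{t_A:t\in T\}$. In a representation of $T^I$, let $Q_A$ be the orthogonal projection onto the $T_A$-fixed vectors. For a partition $P$ and a union $U$ of cells of $P$, put
$$T_P=\prod_{C\in P}T_C,\qquad Q_P=\prod_{C\in P}Q_C,\qquad Q_{P,U}=\prod_{C\in P,\ C\subset U}Q_C .$$
The common refinement of $P$ and $P'$ is $P\vee P'$.

Any $r$ elements of $T^I$ are constant on the cells of a partition with at most $|T|^r$ cells. Therefore
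\begin{equation}\label{finite}
|\la x_1,\dots,x_r\ra|\le|T|^{|T|^r},
\end{equation}
and each element of this subgroup is a product of at most that many of the $x_i$.

We need two algebraic lemmas. The first is a form of Hall's criterion \cite{Ha}.

\begin{lemma}\label{hall}
Let $H\le T^I$ satisfy $\pr_i(H)=T$. Let $J$ be the set of $j\in I$ such that $\pr_j=\alpha_j\circ\pr_i$ on $H$ for some $\alpha_j\in\Aut(T)$. Then for each $t\in T$, the group $H$ contains the function equal to $\alpha_j(t)$ at each $j\in J$ and to $1$ elsewhere.
\end{lemma}

\begin{proof}
Let $H_j=H\cap\ker\pr_j$. If $H_j\subset H_i$, comparison of indices gives $H_j=H_i$, and then $j\in J$. So for $j\notin J$ the normal subgroup $\pr_i(H_j)$ is all of $T$. If two normal subgroups of $H$ map onto $T$ under $\pr_i$, so does their commutator, which lies in their intersection. Hence $\bigcap_{j\notin J}H_j$ maps onto $T$.
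\end{proof}

In particular, a subgroup of $T^I$ whose projections are all trivial or onto is a direct power of $T$. For a word $w$, let $|w|$ be its length and $w(G)$ the subgroup generated by its values in $G$.

\begin{lemma}\label{word}
Every nontrivial finite group $G$ has a nontrivial normal subgroup $N$ which is the set of values of a word $w$, and which is either abelian or a direct power of a nonabelian simple group.
\end{lemma}

\begin{proof}
Choose $w$ with $N=w(G)$ nontrivial and of least order. After replacing $w$ by a product of $|G|$ copies in disjoint variables, every element of $N$ is a value. By substitution, $u(N)$ has the form $w'(G)$ for every word $u$, so $u(N)$ is $1$ or $N$. Let $T_0$ be a simple quotient of $N$. Every law of $T_0$ is then a law of $N$. If $T_0$ is abelian, so is $N$.

Otherwise let $F$ be free of rank $|N|$, and let $H$ be its image in $T_0^{\Hom(F,T_0)}$. Then $N$ is a quotient of $H$. Lemma \ref{hall} gives $u\in F$ which is killed by every nonsurjective homomorphism $F\to T_0$, but not by every homomorphism. Thus $u$ is a law of every proper subgroup of $T_0$ and is not a law of $T_0$. It follows that $u(H)$ is a direct power of $T_0$, and so is its quotient $u(N)=N$.
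\end{proof}

\subsection{An expansion result for random partitions}

The core of the proof is the following statement, in which nothing depends on $|J|$.

\begin{prop}\label{key}
There is $\delta=\delta(T)>0$ such that the following holds. Let $P$ be a random partition of a nonempty finite set $J$, such that any two distinct points share a cell with probability at most $\delta$. Let $V$ be a representation of $T^J$ with $Q_{\{j\}}=0$ for all $j\in J$. Then every unit vector $v\in V$ satisfies
$$\E\,\|Q_Pv\|^2\le 1/2 .$$
\end{prop}

\begin{proof}
In Steps 1 and 2 we estimate angles between fixed spaces. In Steps 3 and 4 we use the estimate to refine $P$ repeatedly, until its cells are single points.

\medskip
{\bf Step 1.} Let $C\subset J$ and $a_1,\dots,a_L\in T^J$, and put $a_0=1$. Let $E$ be a nonempty level set of the function $(a_1,\dots,a_L)$ on $C$. Consider a representation of a group containing all the subgroups $D_l=a_lT_Ca_l^{-1}$, and let $\Pi_l$ be the projection onto the $D_l$-fixed vectors. We claim that $T_E$ lies in this group, and that if $T_E$ has no nonzero fixed vector, then
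\begin{equation}\label{column}
\|\Pi_0\Pi_1\cdots\Pi_L\|^2\le1-\theta_L,\qquad
\theta_L=\frac1{4\Lambda^2(L+1)},\quad \Lambda=|T|^{|T|}(4|T|)^{\lceil\log_2L\rceil}.
\end{equation}

The group $\la D_0,D_l\ra$ has order at most $|T|^{|T|}$. If two of its projections at points of $C$ differ by an automorphism, then $D_0$ forces this automorphism to be trivial. As $T$ has trivial centre, $a_l$ then takes the same value at both points. By Lemma \ref{hall}, $\la D_0,D_l\ra$ contains $T_A$ for each level set $A$ of $a_l$ on $C$.

As in \cite{Ba}, we intersect these sets by commutators. Since $[t_A,t'_{A'}]=[t,t']_{A\cap A'}$, each element of $T_{A\cap A'}$ is a product of at most $4|T|$ elements of $T_A\cup T_{A'}$. Intersecting $L$ sets along a balanced binary tree, we write each element of $T_E$ as a product of at most $\Lambda$ elements of $\bigcup_lD_l$.

Now let $u=u_{L+1}$ be a unit vector, and put $u_l=\Pi_lu_{l+1}$ and $\theta=1-\|u_0\|^2$. Then $\sum_l\|u_{l+1}-u_l\|^2=\theta$, so $\|u-u_l\|\le\sqrt{(L+1)\theta}$. As $D_l$ fixes $u_l$, the elements of $T_E$ move $u$ by at most $2\Lambda\sqrt{(L+1)\theta}$. One of them moves $u$ by at least $1$, which proves \eqref{column}.

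\medskip
{\bf Step 2.} Let $P,P'$ be any two partitions of $J$, and let $W=\bigotimes_{E\in P\vee P'}W_E$ be an irreducible representation of $T_{P\vee P'}$. A \emph{matching} of size $s$ consists of distinct cells $C_1,\dots,C_s\in P$ and distinct cells $C'_1,\dots,C'_s\in P'$ such that each $E_j=C_j\cap C_j'$ is nonempty and each $W_{E_j}$ is nontrivial. Given a matching, put $Q=\prod_jQ_{C_j}$ and $Q'=\prod_jQ_{C'_j}$. We claim that on $W$,
\begin{equation}\label{angle}
\|Q'Q\|\le e^{-\sqrt s}\qquad\text{if }s\ge s_0(T).
\end{equation}

Let $a$ be uniform in $T_{C_1}\times\cdots\times T_{C_s}$, and put $\Phi=\E\,aQ'a^{-1}$. Since $Q\Phi Q=QQ'Q$, we have $\|Q'Q\|^2\le\|\Phi\|$. Take $L=\lceil\log_2s\rceil+8$. As $\Phi$ is self-adjoint,
\begin{equation}\label{moment}
\|Q'Q\|^{2(L+1)}\le\|\Phi^{L+1}\|\le\E\,\bigl\|(a_0Q'a_0^{-1})\cdots(a_LQ'a_L^{-1})\bigr\|,
\end{equation}
where the $a_l$ are independent copies of $a$. Conjugating by $a_0^{-1}$, we may take $a_0=1$.

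Write $W=\bigotimes_{C'\in P'}W_{C'}$, where $W_{C'}=\bigotimes_{E\subset C'}W_E$. The conjugate $a_lT_{C_j'}a_l^{-1}$ is supported on $C'_j$, whatever the values of $a_l$ elsewhere, so it acts only on $W_{C'_j}$. The last norm in \eqref{moment} is therefore a product of $s$ norms of the kind considered in Step 1, one for each $C=C'_j$.

Let $\sigma_j\in T^L$ be the value of $(a_1,\dots,a_L)$ on $C_j$. Outside $C_1\cup\dots\cup C_s$ this function equals $\sigma_0=(1,\dots,1)$. Call $j\ge1$ \emph{isolated} if $\sigma_j\ne\sigma_i$ for all $i\in\{0,\dots,s\}\setminus\{j\}$. In that case $E_j$ is a level set of $(a_1,\dots,a_L)$ on $C_j'$, and the $j$th norm is at most $(1-\theta_L)^{1/2}$.

Call $j$ a \emph{repeat} if $\sigma_j\in\{\sigma_0,\dots,\sigma_{j-1}\}$. Conditionally on the earlier values, this has probability at most $s|T|^{-L}\le2^{-8}$. So the probability of at least $s/4$ repeats is at most $2^s2^{-2s}$. There are at most twice as many nonisolated indices as repeats. Hence
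$$\|Q'Q\|^{2(L+1)}\le2^{-s}+(1-\theta_L)^{s/4}.$$
Here $L=O(\log s)$ and $\theta_L^{-1}\le(\log s)^{O_T(1)}$ for large $s$, and \eqref{angle} follows.

\medskip
{\bf Step 3.} For $U\subset J$ write $\rho(U)=|U|/|J|$. For a partition $P$ put
$$\beta(P)=\max_{C\in P}\rho(C),\qquad \varphi(P)=\max_U\rho(U)\|Q_{P,U}v\|^2,$$
where $U$ runs over the unions of cells. Let $P_k$ be the common refinement of $k$ independent copies of the given random partition. Put $\varphi_k=\E\,\varphi(P_k)$ and $\beta_k=\E\,\beta(P_k)$. We show that for every integer $s\ge\max\{s_0(T),2\}$,
\begin{equation}\label{recursion}
\varphi_k^2\le8s^2\varphi_{2k}+2s\beta_k+e^{-\sqrt s}.
\end{equation}

Fix a maximizing set for each partition. Let $P,P'$ be independent copies of $P_k$, with maximizing sets $U,U'$, and let $x$ be uniform in $J$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\begin{aligned}
\varphi_k^2=\Bigl(\E_x\bigl\la\E_P\,1_{x\in U}Q_{P,U}v,\,v\bigr\ra\Bigr)^2
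&\le\E_x\bigl\|\E_P\,1_{x\in U}Q_{P,U}v\bigr\|^2\\
&=\E_{P,P'}\,\rho(U\cap U')\la Q_{P,U}v,Q_{P',U'}v\ra .
\end{aligned}
\end{equation}

Fix $P,P'$, and let $v=\sum_Wv_W$ be the decomposition into isotypic components for $T_{P\vee P'}$. Both projections in the last line of \eqref{cs} preserve these components. Call $W$ \emph{sparse} if it has no matching of size $s$ with all $C_j\subset U$ and all $C_j'\subset U'$. Put $z=\sum_{W\text{ sparse}}\|v_W\|^2$. If $W$ has such a matching, then $Q_{P,U}\le Q$ and $Q_{P',U'}\le Q'$ in the notation of Step 2. Thus
\begin{equation}\label{split}
|\la Q_{P,U}v,Q_{P',U'}v\ra|\le z+e^{-\sqrt s}.
\end{equation}

Select each cell of $P$ and each cell of $P'$ independently with probability $1/s$. Let $U''$ be the set of points of $U\cap U'$ both of whose cells are selected. It is a union of cells of $P\vee P'$.

Suppose that $W$ is sparse. Choose a maximal matching among those with $C_j\subset U$ and $C'_j\subset U'$. It involves at most $s-1$ cells of each partition, and their union $Z_W$ satisfies $\rho(Z_W)\le s\beta(P)+s\beta(P')$. By maximality, whenever $E=C\cap C'\subset U\cap U'$ and $W_E$ is nontrivial, one of $C,C'$ belongs to the matching. So if no cell of the matching is selected, then $Q_{P\vee P',U''}v_W=v_W$. For a point $x\in(U\cap U')\setminus Z_W$, the probability that this happens and that $x\in U''$ is at least
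$$s^{-2}(1-1/s)^{2(s-1)}\ge1/(8s^2).$$
Summing over $x$ and over the sparse $W$, we obtain
$$\varphi(P\vee P')\ge\E_{U''}\,\rho(U'')\|Q_{P\vee P',U''}v\|^2
\ge\frac{\rho(U\cap U')-s\beta(P)-s\beta(P')}{8s^2}\,z .$$
Since $z\le1$ and $P\vee P'$ has the law of $P_{2k}$, this inequality together with \eqref{cs} and \eqref{split} gives \eqref{recursion}.

\medskip
{\bf Step 4.} Choose an integer $B=B(T)\ge2$ with $B^2\ge s_0(T)$ and $256B^4e^{-B/4}\le1/2$. Put
$$\delta=e^{-8B},\qquad b_k=256B^4k^4e^{-Bk/4}.$$
Suppose that the proposition fails. Taking $U=J$, we get $\varphi_1>1/2\ge b_1$. Let $k_*\in\{1,2,4,\dots\}$ be least such that $\delta^{k_*}\le|J|^{-4}$. We show by induction that $\varphi_k\ge b_k$ for all powers of two $k\le k_*$.

Let $k<k_*$ be a power of two with $\varphi_k\ge b_k$. Then $|J|^{-1}<\delta^{k/4}$, so
$$\beta_k^2\le\E\sum_{C\in P_k}\rho(C)^2\le|J|^{-1}+\delta^k\le2e^{-2Bk}.$$
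Apply \eqref{recursion} with $s=B^2k^2$. Its last two terms add up to at most $4B^2k^2e^{-Bk}\le b_k^2/2$. Hence
$$\varphi_{2k}\ge\frac{b_k^2}{16B^4k^4}=b_{2k}.$$

On the other hand, $\varphi$ vanishes on the partition into single points, by the hypothesis on $V$. Therefore
$$\varphi_{k_*}\le|J|^2\delta^{k_*}\le\delta^{k_*/2}=e^{-4Bk_*}<b_{k_*},$$
a contradiction.
\end{proof}

\subsection{Proof of the spectral gap bound}

By \eqref{upper}, only the lower bound in Theorem \ref{main}(1) is at issue. We begin with two reductions.

Let $G$ be the product of one group from each isomorphism class of order at most $n$. Then $G^{m+1}=K\times K'$ for some $K'$. Let $\mu'$ be the product of $\mu$ with the uniform measure on $K'$. Then $\gap(\mu)\ge\gap(\mu')$. Also $\esc(\mu')\ge\esc(\mu)/2$, because a subgroup not containing $K'$ has $\mu'$-measure at most $1/2$. So we may assume that $K=G^m$ with $m\ge2$, and constants may depend on $G$.

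Call a probability measure $\nu$ on $G^m$ \emph{spread} if
\begin{enumerate}
\item[(a)] $\nu\{x:x_i=g,\ x_j=h\}\ge1/(2|G|^2)$ for all $i\ne j$ and $g,h\in G$;
\item[(b)] unit vectors in nontrivial one-dimensional representations have energy at least $1/2$.
\end{enumerate}
The second reduction is that it suffices to prove
\begin{equation}\label{goal}
\gap(\nu)\ge c(G)>0\quad\text{for every spread }\nu .
\end{equation}
Indeed, suppose that $\epsilon=\esc(\mu)>0$, and let $F$ be a nontrivial quotient of $K$. The elements of $F$ of mass at least $\epsilon/|F|$ carry total mass more than $1-\epsilon$, so they generate $F$. Given a unit vector in a nontrivial irreducible representation of $F$, one of these elements moves it by at least $1/|F|$. So the image of $\mu$ in $F$ has gap at least $\epsilon/(2|F|^3)$.

Put $\mu_1=\frac12\delta_1+\frac14(\mu+\check\mu)$, where $\delta_1$ is the unit mass at the identity. Its nontrivial eigenvalues on $\ell^2(F)$ lie in $[0,1-\epsilon/(4|F|^3)]$. The quotients relevant to (a) and (b) have order at most $|G|^2$. Hence $\nu=\mu_1^{*t}$ is spread for some $t=O_G(1/\epsilon)$. Since $1-\lambda^t\le t(1-\lambda)$ on $[0,1]$, we have $\cE_\nu\le t\,\cE_\mu$. So \eqref{goal} implies the theorem.

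We prove \eqref{goal} by induction on $|G|$; there is nothing to prove for the trivial group. Take $N$ and $w=w(x_1,\dots,x_r)$ from Lemma \ref{word}. The image of $\nu$ in $(G/N)^m$ is spread, so \eqref{poincare} holds for representations of $(G/N)^m$ with some $c_0=c_0(G)>0$ in place of the gap. Let $v$ be a unit vector in a nontrivial irreducible representation $V$ of $G^m$, and put $\eta=\cE_\nu(v)$. We must bound $\eta$ from below.

Suppose first that $N^m$ acts on $V$ by scalars. If $\dim V=1$ we use (b). Otherwise consider the projection $vv^*$ in the conjugation representation $\End(V)$, with the Hilbert--Schmidt norm. This representation factors through $(G/N)^m$, and its invariant vectors are the scalars. The vector $vv^*$ has energy at most $2\eta$ and squared distance $1-1/\dim V$ from the scalars. Hence $\eta\ge c_0/4$. From now on $N^m$ does not act by scalars.

\medskip
\noindent{\bf Case 1:} $N$ is abelian.

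By Clifford's theorem $V=\bigoplus_{\xi\in O}V_\xi$, where $O=O_1\times\cdots\times O_m$ and each $O_j$ is a $G$-orbit of characters of $N$. Some $O_i$ has more than one element. Choose $b\in N$ at which the characters in $O_i$ do not all agree. There are finitely many possibilities for $(O_i,b)$, so
$$\bigl|\E_{\chi\in O_i}\chi(b)\bigr|\le1-\gamma,\qquad\gamma=\gamma(G)>0 .$$

Conjugation on $N^m$ depends only on the image of the conjugator in $(G/N)^m$. Thus $\ell^2(O)$ is a representation of $(G/N)^m$. As in \cite{Bu,LV}, we pass to absolute values: the unit vector $f(\xi)=\|v_\xi\|$ has energy at most $\eta$. By \eqref{poincare}, $f$ is within $\sqrt{2\eta/c_0}$ of the constant $|O|^{-1/2}$, and so
$$\sum_{\xi\in O}\bigl|f(\xi)^2-|O|^{-1}\bigr|\le3\sqrt{\eta/c_0}.$$
The average of $\xi(a)$ over $O$ is a product over the coordinates. Therefore every $a\in N^m$ with $a_i=b$ satisfies
\begin{equation}\label{coefficient}
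|\la av,v\ra|=\Bigl|\sum_{\xi\in O} f(\xi)^2\xi(a)\Bigr|\le1-\gamma+3\sqrt{\eta/c_0}.
\end{equation}

Write $b=w(g_1,\dots,g_r)$. By (a), the elements with $i$th coordinate $g_l$ have mass at least $1/(2|G|)$. So one of them, say $x_l$, moves $v$ by at most $2\sqrt{|G|\eta}$. Then $a=w(x_1,\dots,x_r)$ lies in $N^m$, has $a_i=b$, and moves $v$ by at most $2|w|\sqrt{|G|\eta}$. Comparing with \eqref{coefficient}, we find
$$\gamma\le\bigl(2|w|\sqrt{|G|}+3/\sqrt{c_0}\bigr)\sqrt\eta .$$

\medskip
\noindent{\bf Case 2:} $N$ is a direct power of $T$.

Write $N^m=T^I$. Let $\nu'$ be the law of $w(x_1,\dots,x_r)$, where the $x_l$ are independent with law $\nu$. By (a), at any two distinct points of $I$ the measure $\nu'$ gives each pair of values probability at least $\gamma=(2|G|^2)^{-r}$. Moreover $\cE_{\nu'}(v)\le\eta':=|w|^2\eta$.

The normal subgroup $T^I$ has no nonzero fixed vector in $V$. So there is a unit vector $v'$ in a nontrivial irreducible representation $\bigotimes_{j\in I}V_j$ of $T^I$ with $\cE_{\nu'}(v')\le\eta'$. Fix $i$ such that $V_i$ is nontrivial.

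For each $t\in T$ choose $y_t\in T^I$ with $y_t(i)=t$ which moves $v'$ by at most $\sqrt{2\eta'/\gamma}$. Apply Lemma \ref{hall} to $H_0=\la y_t:t\in T\ra$. Changing the coordinates by automorphisms of $T$ preserves the properties of $\nu'$ stated above. So we may assume that $H_0\supset T_{J_0}$ for some set $J_0\ni i$.

Fix $\ell=\ell(G)$ with $(1-\gamma)^\ell\le\delta(T)$. Let $z_1,\dots,z_\ell$ be independent with law $\nu'$, and let $P$ be the partition of $J_0$ into the level sets of $(z_1,\dots,z_\ell)$. Two distinct points share a cell with probability at most $\delta(T)$. We have
\begin{equation}\label{cells}
T_P\subset\la T_{J_0},z_1,\dots,z_\ell\ra .
\end{equation}
Indeed, suppose that $\pr_{j'}=\alpha\circ\pr_j$ on the group on the right, where $j\in J_0$. Restricting to $T_{J_0}$ shows that $j'\in J_0$ and $\alpha=1$, so $j$ and $j'$ share a cell. The converse is clear, and Lemma \ref{hall} gives \eqref{cells}.

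By \eqref{finite} and \eqref{cells}, every element of $T_P$ is a product of at most $R=R(G)$ of the elements $y_t$ and $z_l$. Consequently
$$1-\E\,\|Q_Pv'\|^2=\E\,\|v'-Q_Pv'\|^2\le R^2\bigl(2\eta'/\gamma+2\ell\eta'\bigr).$$
Let $J$ be the set of $j\in J_0$ with $V_j$ nontrivial. It contains $i$, and $Q_C=Q_{C\cap J}$ for each cell $C$. Proposition \ref{key}, applied to the partition induced on $J$, shows that the left side is at least $1/2$. This bounds $\eta$ from below and proves Theorem \ref{main}(1). \qed

\subsection{Proof of the diameter bound}

A generating set may have $\esc(\mu_S)$ as small as $1/|S|$, so (2) needs its own argument. We first show that a long product of conjugates can be written at a bounded average cost per conjugate.

\begin{lemma}\label{tree}
Let $A$ be an abelian subgroup of a finite group $F$. Let $X\subset A^m$, and let $Y\subset F^m$ normalize $A^m$. Every element of the group $M$ generated by the $\la Y\ra$-conjugates of $X$ is a word of length $O_F(m)$ in $X\cup Y\cup Y^{-1}$.
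\end{lemma}

\begin{proof}
For $u\in\la Y\ra$ let $\hat u\in\End(A)^m$ be conjugation by $u$. Start with the list $u_1=1$. As long as there are $u_j$ in the list and $y\in Y$ such that $\widehat{u_jy}$ is outside the additive span of the list, append $u_jy$ and join it to $u_j$ by an edge. The span at least doubles each time, so we end with a tree on $O_F(m)$ vertices. Its span contains the identity and is closed under right multiplication by each $\hat y$. It therefore contains $\hat u$ for all $u\in\la Y\ra$.

It follows that the abelian group $M$ is generated by the elements $u_jxu_j^{-1}$ with $x\in X$, and hence by at most $m\log_2|A|$ of them. So each element of $M$ is a product of $O_F(m)$ such conjugates, taken in any order. A closed walk from $u_1$ traversing each edge of the tree twice spells a word of length $O_F(m)$ in $Y\cup Y^{-1}$ with value $1$. For each required conjugate $u_jxu_j^{-1}$, insert the letter $x$ at a visit to $u_j$. The resulting word has the desired value.
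\end{proof}

As before we may assume $K=G^m$ with $m\ge2$, by adding all elements of the complementary factor $K'$ to $S$. We use induction on $|G|$, with $N$ and $w$ from Lemma \ref{word}. Lengths refer to $S$, and implied constants depend only on $G$.

By induction, every coset of $N^m$ contains an element of length $O(m)$. Any prescribed values at two coordinates are attained by an element of length at most $|G|^2$. Substituting such elements into $w$, we obtain a set $X\subset N^m$ of elements of length $O(1)$ which projects onto $N\times N$ at every pair of coordinates.

\medskip
\noindent{\bf Case 1:} $N$ is abelian.

By Lemma \ref{tree} with $Y=S$, every element of the normal closure of $X$ has length $O(m)$. Taking commutators with the individual factors, we see that this normal closure contains $[N,G]^m$.

The abelianization of $G^m$ has bounded exponent and is generated by at most $m\log_2|G|$ elements of $S$. So it suffices to bound the length of $g\in[G,G]^m$. Write $g$ as a product of $|G|$ commutators. Replace each entry of each commutator by an element of length $O(m)$ in the same coset of $N^m$. As $N/[N,G]$ is central in $G/[N,G]$, the product changes by an element of $[N,G]^m$. Hence $g$ has length $O(m)$.

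\medskip
\noindent{\bf Case 2:} $N$ is a direct power of $T$.

Write $N^m=T^I$ with $I=\{1,\dots,q\}$. It suffices to show that every element of $T^I$ has length $O(q)$.

Fix $i\in I$. Apply Lemma \ref{hall} and \eqref{finite} to $|T|$ elements of $X$ which take all values at $i$. After a change of coordinates by automorphisms of $T$, we get a set $J_i\ni i$ such that the elements of $T_{J_i}$ have length $O(1)$. By the argument for \eqref{cells}, the same is true of $T_C$ whenever $C$ is a level set on $J_i$ of an element of $X$. These sets $C$ separate the points of $J_i$.

We claim that for every nonempty $J\subset J_i$, any prescribed values on $J$ are attained by an element which is supported on $J_i$ and has length $O(|J|)$. This statement does not depend on the change of coordinates.

The group $T$ contains an involution $h$, by the Feit--Thompson theorem. An involution that lies in no normal $2$-subgroup inverts an element of odd prime order \cite[Theorem 2.13]{Is}. Let $a$ be such an element for $h$, of order $p$. Project to $T^J$ and identify $\la a\ra^J$ with $\F_p^J$. Then $a_{J_i}$ becomes the constant function $1$, and conjugation by $h_C$ becomes multiplication by $1-2\cdot1_C$. These multipliers separate points, so the unital algebra they generate is all of $\F_p^J$. By Lemma \ref{tree}, every element of $\la a\ra^J$ is the projection of a word of length $O(|J|)$ in $a_{J_i}$ and the $h_C$. Finally, $T$ is the product of a fixed sequence of conjugates of $\la a\ra$. Conjugating by the corresponding elements of $T_{J_i}$ proves the claim.

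The sets $J'_i=J_i\setminus(J_1\cup\dots\cup J_{i-1})$ are disjoint and cover $I$. Given an element of $T^I$, use the claim to make it trivial on $J_q'$, then on $J'_{q-1}$, and so on, skipping the empty sets. The correction made on $J_i'$ is supported on $J_i$, so it does not disturb $J'_k$ for $k>i$. The total length is $O(\sum_i|J_i'|)=O(q)$. This proves Theorem \ref{main}(2). \qed

\end{document}
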